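\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}
\title[Noetherian module categories]
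{Noetherian module categories over\\ finite dimensional modules of a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex reductive group. We consider simple transitive
module categories over $\Rep(G)$ which are locally bounded and Noetherian.
They may have infinite rank and need not be semi-simple. We prove that
such a category is either induced from a proper subgroup or has a quantum
moment map for the derived Lie algebra of $G$. For semi-simple $G$, this
identifies the non-induced categories with the categories of projective
equivariant modules over simple Dixmier algebras. For every $G$, we
describe the action matrices of all categories in our class, induced or not.
\end{abstract}

\maketitle

\section{Introduction and description of the results}

\subsection{Motivation and formulation of the problem}

The McKay graphs record how $\Rep(SL_2)$ acts on the modules over a finite
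subgroup of $SL_2$. In \cite{MZ1}, Mazorchuk and Zhu realized five of the
six infinite Dynkin diagrams by actions of $\Rep(SL_2)$ on Lie algebra
modules. Three of these diagrams also come from reductive subgroups.
The other two, $C_\infty$ and $T_\infty$, come from infinite dimensional
$\mathfrak{sl}_2$-modules. In \cite{MZ2} they found the eight graphs
produced by simple $\mathfrak{sl}_3$-modules, and in \cite{MZ3} they pose
the classification problem for an arbitrary semi-simple Lie algebra.

Thus a reductive group $G$ has two evident sources of
$\Rep(G)$-module categories: its subgroups and its enveloping algebra.
We ask whether these two sources account for all reasonable module categories.

For finite $G$, indecomposable semi-simple module categories come from
projective representations of subgroups, see \cite{Os}. Gelaki \cite{Ge1}
extended this to a geometrically defined class of module categories for
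affine group schemes. For $SL_2$, the semi-simple finite rank case is
settled in \cite{EO}, and the operator algebraic analogue in \cite{Wa}.
The rank one case includes the theory of Hopf $2$-cocycles, see
\cite{EG,Ge2}. The main difficulty in general is to find the enveloping
algebra inside a module category which is given abstractly. We do this
for all $G$, under two finiteness conditions.

\subsection{Setup and results}\label{setup}

Let $G$ be a complex reductive group, possibly disconnected, with Lie
algebra $\fg$, and put $\cC=\Rep(G)$. Let $\cM$ be a locally finitary
simple transitive $\cC$-module category, in the terminology of
\cite[Subsection~2.3]{MZ1}. The internal endomorphism algebra $A$ of a
non-zero $X\in\cM$ is defined by $\Hom_G(V,A)=\cM(V\otimes X,X)$.
It is a \emph{$G$-algebra}, that is, a unital algebra with a rational
action of $G$. We have $\cM\simeq\cP_G(A)$, where $\cP_G(A)$ is the
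additive closure of the equivariant $A$-modules $V\otimes A$, for $V\in\cC$.
We call $\cM$ and $A$ \emph{homogeneous} if, in addition:
\begin{itemize}
\item $\cM$ is \emph{locally bounded}: each indecomposable object has
non-zero morphisms to or from only finitely many indecomposable objects;
\item $\cM$ is \emph{Noetherian}: the ring $A$ is left and right Noetherian.
\end{itemize}
The first condition appears in \cite[Subsection~2.7]{MZ1}. The second is
a categorical form of the positive integer eigenvector which leads to
Dynkin diagrams. It is automatic for semi-simple, and more generally
self-injective, categories of finitely generated modules over any finite
dimensional Lie algebra mapping to $\fg$, see Proposition~\ref{criterion}.

We call $\cM$ \emph{induced} from a closed subgroup $K$ if the action of
$\cC$ extends to an action of $\Rep(K)$ taking short exact sequences
to split ones. We call $\cM$ \emph{primitive} if it is not induced from a
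proper subgroup. A \emph{moment map} for an ideal $\fn\subset\fg$ is an
equivariant algebra homomorphism $\mu:U(\fn)\to A$ with
$\xi\cdot a=[\mu(\xi),a]$, for $\xi\in\fn$ and $a\in A$.

\begin{theorem}\label{thm1}
Let $\cM=\cP_G(A)$ be homogeneous.
\begin{enumerate}[$($a$)$]
\item The category $\cM$ is primitive if and only if $A$ is a simple ring.
\item If $A$ is simple, then it has a moment map for $[\fg,\fg]$.
\end{enumerate}
\end{theorem}

Simple quantum tori show that $[\fg,\fg]$ cannot be replaced by $\fg$.

By a \emph{Dixmier algebra} we mean a $G$-algebra with a moment map for
$\fg$ which has finite length as a $U(\fg)$-bimodule, cf.\ \cite{Vo}.
Two $\cC$-module categories have the same \emph{combinatorial type} if
some bijection between their indecomposable objects identifies the action
matrices of all $V\in\cC$.

\begin{theorem}\label{thm2}
Let $G$ be connected and semi-simple. The primitive homogeneous
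$\cC$-module categories are exactly the categories $\cP_G(A)$, where $A$
is a simple Dixmier algebra. They have only finitely many combinatorial types.
\end{theorem}

\begin{theorem}\label{thm3}
For any reductive $G$, the combinatorial types of homogeneous
$\cC$-module categories are exactly those of the categories $\cP_H(B)$,
on which $\cC$ acts by restriction. Here $H\subset G$ is a reductive
subgroup with Lie algebra $\mathfrak h$, and $B$ is a simple homogeneous
$H$-algebra with a moment map for $[\mathfrak h,\mathfrak h]$.
\end{theorem}

For $G=SL_2$ and $B=\C$, finite subgroups give the McKay graphs, while a
maximal torus, its normalizer and $G$ give $A_\infty^\infty$, $D_\infty$
and $A_\infty$. Types $C_\infty$ and $T_\infty$ come from infinite
dimensional Dixmier algebras. Note that, for categories induced from
non-reductive subgroups, we determine the combinatorial type but not
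the equivalence class.

\subsection{Structure of the paper}

Section~\ref{s2} collects ring theoretic preliminaries.
Section~\ref{s3} treats induced categories.
Section~\ref{s4} constructs highest weight $A$-modules when $\cM$ has
infinite rank. Section~\ref{s5}, which is the core of the paper, bounds
the size of these modules from both sides and deduces that some non-zero
element of $\fg$ acts by an inner derivation.
Section~\ref{s6} treats finite rank by reduction modulo $p$.
The proofs of the theorems are completed in Section~\ref{s7}.

\section{Homogeneous algebras and their modules}\label{s2}

\subsection{Preliminaries}

We refer to \cite{EGNO} for module categories, to \cite{GW} for Goldie
theory and to \cite{KL} for Gelfand--Kirillov dimension.
Equivariant modules are rational over the group and, unless stated
otherwise, finitely generated over the algebra. A stable ideal is an ideal
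preserved by the group.

The category $\cP_G(A)$ is simple transitive exactly when $A$ has no
non-trivial stable two-sided ideals. It is locally finitary exactly when
$A$ has finite $G$-multiplicities. In that case, it is locally bounded
exactly when $A$ has finite length as an equivariant left module and as an
equivariant right module. So homogeneity is left-right symmetric.
It does not depend on $X$, since changing $X$ replaces $A$ by a Morita
equivalent algebra. For homogeneous $A$, the abelianization
$\overline{\cM}$ is the category of equivariant modules. As $A$ has
countable dimension, its simple quotient rings have center $\C$.

\subsection{Goldie rank}

The nilradical of a homogeneous algebra $A$ is stable, hence zero.
So $A$ has a semi-simple Artinian quotient ring $Q$. Write $\rk Y$ for the
length of $Q\otimes_AY$. Then $\rk(V\otimes Y)=\dim V\cdot\rk Y$.

\begin{lemma}\label{basic}
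Let $A$ be homogeneous.
\begin{enumerate}[$($a$)$]
\item Each non-zero equivariant module $Y$ is torsion-free, and $A$ is a
summand of $V\otimes Y$, for some $V\in\cC$.
\item The projective and the injective objects of $\overline{\cM}$ coincide.
\item We have $\dim F^k=O(k^{\dim G})$, for any finite dimensional
$F\subset A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The annihilator of $Y$ is zero. It is the intersection of the annihilators
of the finite dimensional $G$-submodules $V\subset Y$. These are stable
left ideals, so one of them is zero, by finite length. Hence $A$ embeds
into $V^*\otimes Y$ and $\rk Y>0$. Applying this to the torsion submodule
shows that $Y$ is torsion-free. By the Gentile--Levy theorem, see
\cite[Chapter~7]{GW}, it embeds into a free module.

A finite dimensional submodule $V$ of the rational $G$-module
$\Hom_A(Y,A)$ gives equivariant maps $Y\to V^*\otimes A$ and
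$V\otimes Y\to A$. For large $V$, the first is injective. The second is
surjective for large $V$, because the trace ideal of $Y$ is stable and
non-zero. It splits, which proves (a).

The equivariant right module $\Ext^1_A(Y,A)$ is torsion, hence zero.
So projectives are injective. Every object embeds into a projective,
and (b) follows.

Length is bounded by rank, so
$\dim\Hom_G(V,A)\le(\rk A)^2\dim V$. In (c) we may assume that $F$ is
stable. Then $\dim F^k\le(\rk A)^2\sum(\dim V)^2$, where $V$ runs over the
distinct simple constituents of $F^{\otimes k}$. This sum is the dimension
of the space of matrix coefficients of $F^{\otimes k}$, which is
$O(k^{\dim G})$.
\end{proof}

\subsection{The Noetherian condition}

The next proposition is not needed for the theorems. It shows that our
setup covers the Lie-algebraic one.

\begin{proposition}\label{criterion}
Let $\cM$ be simple transitive, locally finitary and locally bounded, and
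assume that projectives and injectives in $\overline{\cM}$ coincide. Then
$\cM$ is Noetherian if it has a non-zero $\cC$-module functor $\Psi$ to one of:
\begin{enumerate}[$($a$)$]
\item finite dimensional vector spaces over a division $\C$-algebra $D$;
\item finitely generated modules over a finite dimensional Lie algebra
$\fq$ with a homomorphism $\fq\to\fg$.
\end{enumerate}
Conversely, every homogeneous $\cM$ has a functor as in $($a$)$.
\end{proposition}

\begin{proof}
Left ideals of $A$ correspond to equivariant $\cO(G)\otimes A$-submodules
$J$ of $\cO(G)\otimes A$. Let $\Psi(J)\subset\cO(G)\otimes\Psi(A)$ be the
sum of the images of $\Psi(f)$, over all $f:Y\to J$ with $Y\in\cM$.
This is a submodule of a finitely generated module over the Noetherian
ring $\cO(G)\otimes D$, respectively $\cO(G)\#U(\fq)$.

Suppose $J\subsetneq J'$. By self-injectivity, there are $Y,Y'\in\cM$ and
maps $f:Y\to J'$ and $g:\cO(G)\otimes A\to Y'$ with $g(J)=0$ and $gf\ne0$.
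The functor $\Psi$ is faithful since $\cM$ is simple. Hence
$\Psi(J)\ne\Psi(J')$, and $A$ is left Noetherian. For right ideals, apply
this to $\cM^{\mathrm{op}}$, composing $\Psi$ with $\Hom_D(-,D)$, or with a
functor $\Ext^j_{U(\fq)}(-,U(\fq))$ which is non-zero on $\Psi(A)$.
For the converse, use a simple factor of $Q$.
\end{proof}

\subsection{Three standard lemmas}

\begin{lemma}\label{bimod}
Let $K$ be an affine algebraic group scheme over an algebraically closed
field and $B\neq0$ a $K$-algebra. If $B$ is central simple, then every
sub-bimodule of $W\otimes B$ has the form $W'\otimes B$. Conversely, if this
holds for all stable sub-bimodules and all $W\in\Rep(K)$, then $B$ is simple.
\end{lemma}

\begin{proof}
The first claim is Schur's lemma. For the second, let $I$ be an ideal of
$B$. The functions $f:K\to B$ with $g^{-1}f(g)\in I$, for all $g$, form a
stable sub-bimodule of $\cO(K)\otimes B$. It has the form $W'\otimes B$.
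Evaluation at $1$ gives $I=0$ or $I=B$.
\end{proof}

Call an action of a Lie algebra \emph{outer} if no non-zero element acts
by an inner derivation.

\begin{lemma}\label{smash}
If a Lie algebra $\fq$ has an outer action on a central simple
$\C$-algebra $A$, then the smash product $A\#U(\fq)$ is simple.
\end{lemma}

\begin{proof}
Let $m$ be the least PBW degree in a non-zero ideal. By
Lemma~\ref{bimod}, the ideal contains an element $r$ with leading term
$1\otimes f$, where $0\ne f\in S^m(\fq)$. Minimality gives $[r,A]=0$.
Suppose $m>0$, and let $\xi_i$ be a basis of $\fq$. In degree $m-1$ we get
\[
\sum_i(\xi_i\cdot a)\otimes\partial f/\partial\xi_i
+\sum_\alpha[b_\alpha,a]\otimes\xi^\alpha=0\qquad(a\in A),
\]
for certain $b_\alpha\in A$. The coefficient of a monomial occurring in
some $\partial f/\partial\xi_i$ contradicts outerness. So $m=0$ and $r$ is
invertible.
\end{proof}

Let $D$ be a semi-simple Artinian $\C$-algebra. We say that a graded module
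$N$ has \emph{growth at most $\delta$} if the $D$-length of $N_{\le j}$ is
$O(j^\delta)$.

\begin{lemma}\label{vanish}
\begin{enumerate}[$($a$)$]
\item If a coherent sheaf of $D\otimes\cO$-modules on a complex projective
space has Hilbert polynomial of degree $e$, then its cohomology vanishes
in degrees greater than $e$.
\item Let $\fu$ be a positively graded Lie algebra of dimension $n$ and
$\Lambda=D\otimes U(\fu)$. If a finitely generated graded $\Lambda$-module
$N$ has growth at most $\delta\in\mathbb{Z}_{\geq0}$, then
$\Ext^q_\Lambda(N,\Lambda)=0$, for $q<n-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a finitely generated graded $D[x_1,\dots,x_m]$-module of growth
at most $\delta$, and let $\fm=(x_1,\dots,x_m)$. We show, by induction on
$\delta$, that $H^q_\fm(N)=0$, for $q>\delta$. This is clear for
$\delta=0$. Otherwise we may factor out the $\fm$-torsion.

Being Noetherian, $N$ has a finite filtration whose factors are
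torsion-free over domain quotients of $\C[x_1,\dots,x_m]$. So it has
finitely many associated primes over this ring, and a general complex
linear form $x$ is injective on $N$. The module $N/xN$ has growth at most
$\delta-1$. Hence, for $q>\delta$, the element $x$ is injective on the
$\fm$-torsion module $H^q_\fm(N)$, which must be zero.

This gives (a). Local duality, which follows from a graded projective
resolution as over a field, gives (b) for abelian $\fu$. The general case
follows by passing to the associated graded of a good PBW filtration.
\end{proof}

\section{Induced categories}\label{s3}

The following is a categorical counterpart of the theory of orbits of
rational ideals, due to Moeglin--Rentschler, Vonessen and Lorenz, see
\cite{Lor}. The idea of recovering a subgroup from subquotients is taken
from \cite{Be}.

\begin{proposition}\label{induced}
Let $\cM=\cP_G(A)$ be homogeneous. There are a closed subgroup $K$ and a
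simple Noetherian $K$-algebra $B$, injective as a $K$-module, such that
$\cM$ is induced from $K$ and $\cM\simeq\cP_K(B)$.
\end{proposition}

\begin{proof}
Let $\cT$ be the category of equivariant $A$-bimodules which are
subquotients of the bimodules $V\otimes A$. We first show that each
$N\in\cT$ is projective on both sides.

By Lemma~\ref{basic}, $N$ is torsion-free on both sides. Right
multiplication by a regular element is injective on the finite length
module $Q\otimes_AN$, hence bijective. With the symmetric statement, this
gives $Q\otimes_AN=N\otimes_AQ$. Factor the identity of this left
$Q$-module through some $Q^m$. For suitable regular $c,c'\in A$, the
first map sends $N$ to $(Ac^{-1})^m$ and the second sends $(Ac^{-1})^m$ to
$Nc'^{-1}$. So right multiplication by $c'$ on $N$ factors through a free
left module. The elements of $A$ with this property form a stable ideal,
which therefore contains $1$. Thus $N$ is left projective, and likewise
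right projective.

Consequently, $\cT$ is a rigid abelian monoidal category. It acts on $\cM$,
taking exact sequences to split ones. Let $A_1$ be a simple quotient ring
of $A$. Each $N\otimes_AA_1$ is a subquotient of some $V\otimes A_1$.
By Lemma~\ref{bimod}, it equals $\Omega(N)\otimes A_1$, where $\Omega(N)$ is
its space of central elements. So $\Omega$ is a fiber functor on $\cT$
extending the usual one on $\cC$. Tannaka reconstruction identifies $\cT$
with the comodules over a Hopf algebra. This Hopf algebra is a quotient of
$\cO(G)$, since every object is a subquotient of one coming from $\cC$.
Hence $\cT\simeq\Rep(K)$, for a closed subgroup $K$.

The exact functor $W\mapsto\cM(W\otimes X,X)$ on $\Rep(K)$ is represented
by a $K$-algebra $B$ which is injective as a $K$-module. We have
$\cM\simeq\cP_K(B)$ and $A=\Ind_K^GB$. Every finite dimensional $K$-module
is a subquotient of a $G$-module, so injectivity implies that the
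evaluation map $A\to B$ is onto. Thus $B$ is Noetherian.

The unit of $B$ extends to a $K$-map $\sigma:\cO(K)\to B$. For any
equivariant $B$-module $Y$, not necessarily finitely generated, the map
$f\otimes y\mapsto\sigma(f)y$ splits the inclusion
$Y\subset\cO(K)\otimes Y$. So, as observed by Doi \cite{Do},
\begin{equation}\label{doi}
\text{every equivariant $B$-module is injective as a $K$-module.}
\end{equation}
Hence the objects of $\cP_K(B)$ are projective, and $\overline{\cM}$ is
the category of equivariant $B$-modules.

For $V\in\cC$, a stable sub-bimodule of $V\otimes B$ defines a
$\cC$-module subfunctor of $V\otimes-$, and so a stable sub-bimodule of
$V\otimes A$. This is a subobject of $V$ in $\cT$. Thus the given
sub-bimodule is $W\otimes B$, for a $K$-submodule $W\subset V$. This property
passes to subquotients of $V$, so $B$ is simple by Lemma~\ref{bimod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(a)]
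If $\cM$ is primitive, then $K=G$ and $A=B$ is simple. Conversely, let $A$
be simple and $\cM$ be induced from some $K$. A $K$-submodule $W$ of
$V\in\cC$ gives a stable sub-bimodule $W\otimes X$ of $V\otimes A$. It equals
$V'\otimes A$, for a $G$-submodule $V'$. The functor $-\otimes X$ is exact
and faithful, so $W=V'$. Chevalley's theorem now gives $K=G$.
\end{proof}

\section{Highest weight modules}\label{s4}

In Sections~\ref{s4}--\ref{s6}, the group $G$ is connected. Fix a maximal
torus $T$, positive roots, and a Weyl group invariant inner product on
weights.

\subsection{Contracting coweights}

A real coweight $\gamma$ grades every $G$-algebra $A$. It defines a
parabolic subgroup $P$, with Levi factor $L$ and nilradical
$\fu=\fg_{>0}$, which preserves $A_{>0}$. We call $\gamma\ne0$
\emph{contracting} if $AA_{>0}\ne A$. Equivalently,
\[
C_\gamma:=A_0\Big/\sum_{j>0}A_{-j}A_j\ne0.
\]
In this case $-\gamma$ is contracting for $A^{\mathrm{op}}$. The
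$P$-equivariant $A$-$C_\gamma$-bimodule $\Delta=A/AA_{>0}$ lives in
non-positive degrees, and $\Delta_0=C_\gamma$. These are the usual Cartan
subquotient and Verma module, see e.g.\ \cite{Los}, except that we have no
moment map.

For a $P$-module $S$, write $H^q(S)=R^q\Ind_P^GS$. We may assume that
$\gamma$ is dominant. Let $W$ be a simple $L$-module whose lowest weight is
antidominant for $G$. By Bott's theorem, $H^0(W)$ is the simple $G$-module
with the same lowest weight, and $H^{>0}(W)=0$.

The next lemma is modelled on the Hilbert--Mumford criterion.

\begin{lemma}\label{HM}
Let $A$ be a $G$-algebra with finite multiplicities and no contracting
coweight. Then equivariant $A$-modules have finite length, and there are
finitely many simple ones.
\end{lemma}

\begin{proof}
It suffices to find $V\in\cC$ such that $\Hom_G(V,Y)\ne0$, for all non-zero
equivariant $Y$. Suppose there is none. Then there are modules $Y_i$ with
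simple $G$-submodules $V_i$ whose lowest weights $\lambda_i$ have minimal
norm in $Y_i$, and $|\lambda_i|\to\infty$. We may assume that
$-\lambda_i/|\lambda_i|$ converges to some dominant $\gamma$.
Let $W_i$ be the simple $L$-module with lowest weight $\lambda_i$.

For a fixed finite dimensional $P$-module $F$, the composition factors of
$F\otimes W_i$ have lowest weights $\lambda_i+\nu$, where $\nu$ is a weight
of $F$. These lowest weights are antidominant for large $i$, so
$H^1(F\otimes W_i)=0$.

Choose a finite dimensional $P$-submodule $E\subset A_{>0}$ with $AE=A$.
Some finite dimensional $P$-submodule of $A\otimes E$ maps onto $\C\cdot1$
under multiplication. Apply the vanishing above to the kernel of this map.
For large $i$, we find that the image of
\[
A\otimes H^0(E\otimes W_i)\to A\otimes H^0(W_i)=A\otimes V_i
\]
contains $1\otimes V_i$. So this map is onto, and $Y_i$ contains a simple
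$G$-module with lowest weight $\lambda_i+\nu$, where $\nu$ is a weight of
$E$. As $(\nu,\gamma)>0$, we have $|\lambda_i+\nu|<|\lambda_i|$ for large $i$.
This is a contradiction.
\end{proof}

Now let $A$ be Noetherian and $\gamma$ be contracting. Choose finite
dimensional $L$-submodules $E\subset A_{<0}$ and $E'\subset A_{>0}$ with
$EA=A_{<0}A$ and $AE'=AA_{>0}$. Induction on the degree gives
\begin{equation}\label{gen}
\Delta=\sum_{s\ge0}E^sC_\gamma,\qquad
A/A_{<0}A=\sum_{s\ge0}C_\gamma E'^s.
\end{equation}
Take a rational coweight close to $\gamma$ which vanishes on all characters
of $T$ orthogonal to $\gamma$. By \eqref{gen}, it is non-positive on the
weights of $\Delta$, so it is contracting. Thus \emph{a Noetherian
$G$-algebra with a contracting coweight has a contracting cocharacter}.

\subsection{Cohomology on $G/P$}\label{cohom}

Let $A$ be homogeneous and put $n=\dim G/P=\dim\fu$. We write $S(\chi)$ for
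the twist of $S$ by a character $\chi$ of $L$. Fix an antidominant
character $\omega$ defining a projective embedding of $G/P$.

A $P$-equivariant $A$-module $S$ has a resolution by modules $A\otimes W$,
with $W\in\Rep(P)$. We have $H^q(A\otimes W)=A\otimes H^q(W)$ and $H^q=0$,
for $q>n$. So each $H^q(S)$ is a finitely generated equivariant $A$-module.
Also, $H^{>0}(S(\chi))=0$ for antidominant $\chi$ which are sufficiently far
from the walls of the roots of $\fu$. In particular, a given surjection
induces surjections on $H^0$ after all sufficiently deep twists.

Let $S\ne0$. Localizing at $Q$ turns $S$ into a coherent sheaf of
$Q\otimes\cO$-modules on $G/P$. Its Hilbert function is
$k\mapsto\rk H^0(S(k\omega))$. For large $k$, this is a polynomial, which is
non-zero by Lemma~\ref{basic}(a). Let $e(S)$ be its degree. Passing to a
quotient does not increase $e(S)$. Neither does tensoring with
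$W\in\Rep(P)$, since every vector bundle is a quotient of a sum of copies
of some $\cO(-a)$. Multiplication by a non-zero section gives
\begin{equation}\label{mono}
\rk H^0(S(\chi))\ge\rk H^0(S),\quad\text{for antidominant }\chi.
\end{equation}

\begin{lemma}\label{ucoh}
We have $H^q(\fu,S)=0$, for $q>e(S)$.
\end{lemma}

\begin{proof}
Let $W\in\Rep(L)$. By Lemma~\ref{vanish}(a), $H^q(S\otimes W)$ has rank zero.
It is therefore zero, by Lemma~\ref{basic}(a). Its space of $G$-invariants
is $H^q(P,S\otimes W)=(H^q(\fu,S)\otimes W)^L$.
\end{proof}

\subsection{Choice of the coweight}

\begin{proposition}\label{choice}
Let $\cP_G(A)$ be homogeneous of infinite rank. There are a contracting
cocharacter $\gamma$ and a quotient $L$-algebra $C$ of $C_\gamma$ with the
following properties. The $L$-algebra $C$ is homogeneous, and it has
finitely many simple equivariant left or right modules, up to twisting by
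characters of $L$.
\end{proposition}

\begin{proof}
Consider pairs $(\gamma,C)$, where $\gamma$ is a contracting cocharacter and
$C$ is a non-zero quotient $L$-algebra of $C_\gamma$. Such pairs exist by
Lemma~\ref{HM}. Let $Z$ be the largest central torus of $L$ acting
trivially on $C$. Choose a pair with $\dim L/Z$ minimal. We may assume that
$C$ has no non-trivial stable ideals. It is Noetherian, since $A_0$ is. It
has finite multiplicities, since
$\Hom_L(W,C_\gamma)\subset H^0(W^*\otimes\Delta)^G$.

Suppose the $L/Z$-algebra $C$ has a contracting cocharacter. Lift a
multiple of it to a cocharacter $\gamma'$ of $T$, and let $\Delta^C$ and $C'$
be the corresponding Verma module and Cartan subquotient of $C$. Put
$\gamma''=m\gamma+\gamma'$, with $m$ large. By \eqref{gen}, the cyclic
$A$-module $\Delta\otimes_{C_\gamma}\Delta^C$ has non-positive
$\gamma''$-degrees, and its degree zero part is $C'$. Weight vectors of $A$
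of $\gamma''$-degree zero and non-zero $\gamma$-degree annihilate $C'$.
Hence $C'$ is a quotient algebra of $C_{\gamma''}$. The centralizer of
$\gamma''$ is $Z_L(\gamma')$, and both $Z$ and $\gamma'$ act trivially on $C'$.
This contradicts minimality.

So Lemma~\ref{HM} applies to the $L/Z$-algebras $C$ and $C^{\mathrm{op}}$.
In particular, $C$ is homogeneous. The characters of $L$ restrict to a
finite index subgroup of the character group of $Z$. Hence there is a finite
set of $L$-modules $W$ such that, for each simple equivariant module $y$,
the torus $Z$ acts trivially on some $W\otimes y(\chi)$. By adjunction,
$y(\chi)$ is a quotient of $W^*\otimes y_0$, where $y_0$ is one of the finitely
many simple $L/Z$-equivariant modules. The claim follows.
\end{proof}

\section{Categories of infinite rank}\label{s5}

Let $A$, $\gamma$ and $C$ be as in Proposition~\ref{choice}. Fix a finite
set $\mathcal Y$ of representatives of the simple equivariant $C$-modules, up
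to twist. Each of them is concentrated in one degree.

\subsection{The size of Verma modules}

Let $y$ be an equivariant $C$-module concentrated in degree $i$. Define
$\bL(y)$ as the quotient of $\Delta\otimes_{C_\gamma}y$ by its largest graded
$\fu$-stable $A$-submodule vanishing in degree $i$. It is $P$-equivariant,
and $\bL(C)$ is an $A$-$C$-bimodule.

Suppose a $P$-equivariant module $S$ vanishes in degrees greater than $i$
and is generated by $S_i$. Then $S$ is a quotient of
$\Delta\otimes_{C_\gamma}S_i$ with the same part of degree $i$. So every
surjection $S_i\to y$ extends to a surjection $S\to\bL(y)$.

Put $e=e(\bL(C))$. For $y\in\mathcal Y$, Lemma~\ref{basic}(a) gives a
surjection $W\otimes y\to C$, where we may take $W$ concentrated in one
degree. It extends to a surjection $W\otimes\bL(y)\to\bL(C)$. Hence
\begin{equation}\label{emin}
e(\bL(y))\ge e\qquad(y\in\mathcal Y).
\end{equation}

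\begin{proposition}\label{size}
Let $\Delta'=C\otimes_{C_\gamma}(A/A_{<0}A)$. The length of $\Delta'_{\le j}$,
as an equivariant left $C$-module, is $O(j^{n-e})$.
\end{proposition}

\begin{proof}
We will show that, for $k$ proportional to $j$, each composition factor
contributes a positive multiple of $k^e$ to the rank of $H^0(A(k\omega))$.

\emph{Step 1: lifts of linear size.}
Let $A^{[t]}$ be the sum of the $G$-submodules of $A$ all of whose weights
have norm at most $t$. Then $A^{[t]}A^{[t']}\subset A^{[t+t']}$. For each
$y\in\mathcal Y$, fix a non-zero finite dimensional $L$-submodule
$W_y\subset y$. We claim that there is a constant $c$ such that every
$\Delta'_i$ has a composition series with the following properties:
\begin{itemize}
\item each factor is identified with some $y(\chi)$, where
$y\in\mathcal Y$ and $|\chi|\le c(i+1)$;
\item the inclusion of $W_y(\chi)$ into this factor lifts to an $L$-map
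$W_y(\chi)\to A_i\cap A^{[c(i+1)]}$.
\end{itemize}
Fix composition series of $C$ and of all $y\otimes E'$, for
$y\in\mathcal Y$. Identify each factor with some $y'(\chi')$, and lift
$W_{y'}(\chi')$ along the surjection $A_0\to C$, respectively
$A_0\otimes W_y\otimes E'\to y\otimes E'$. These are finitely many choices.

Tensor repeatedly with $E'$, refining by the fixed series and composing
the lifts at each step. We get a composition series of
$C\otimes E'^{\otimes s}$ with factors $y(\chi)$, where $|\chi|=O(s)$, and with
lifts in $(A_0\cap A^{[O(s)]})\otimes E'^{\otimes s}$. By \eqref{gen},
$\Delta'_i$ is a quotient of $\bigoplus_{s\le i}C\otimes E'^{\otimes s}$.
This proves the claim.

\emph{Step 2: a chain of left ideals.}
Let $I\subset A_i$ be the preimage of a term of the composition series of
$\Delta'_i$. Then $J=AI+AA_{>i}$ is a $P$-stable left ideal. We have $J_i=I$,
since $(AA_{>i})_i=(A_{<0}A)_i\subset I$. For $i=j,j-1,\dots,0$, all these
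ideals form one increasing chain. Let $J'\subset J$ be the two ideals
corresponding to a factor $y(\chi)$ of $\Delta'_i$. The module $J/J'$ vanishes
in degrees greater than $i$ and is generated by its part $y(\chi)$ of degree
$i$. So it maps onto $\bL(y)(\chi)$.

\emph{Step 3: counting ranks.}
Let $F\subset J$ be the $P$-submodule generated by the lift of $W_y(\chi)$.
Its image in $\bL(y)(\chi)$ is $W_y(\chi)$, and its weights have norm at most
$c(j+1)$. Put $k=2bj$, where $b$ is a large fixed integer. Then
$\chi+bj\omega$ is antidominant, and so are the lowest weights of all
composition factors of $F(k\omega)$. By Bott's theorem,
$H^0(F(k\omega))$ maps onto $H^0(W_y(\chi+k\omega))$.

The latter space generates $H^0(\bL(y)(\chi+k\omega))$ over $A$, for large
$j$. This follows from Subsection~\ref{cohom}, applied to the finitely many
surjections $A\otimes W_y\to\bL(y)$. We obtain a surjection
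\[
H^0(J(k\omega))/H^0(J'(k\omega))\to H^0(\bL(y)(\chi+k\omega)).
\]
By \eqref{mono} and \eqref{emin}, its target has rank at least
$\rk H^0(\bL(y)(bj\omega))\ge\varepsilon j^e$, where $\varepsilon>0$ does not
depend on $j$ or on the factor. Summing along the chain gives
\[
\varepsilon j^e\cdot\operatorname{length}\Delta'_{\le j}
\le\rk H^0(A(k\omega))=\rk A\cdot\dim H^0(\C(k\omega))=O(j^n).\qedhere
\]
\end{proof}

\subsection{Existence of an inner derivation}

\begin{proposition}\label{infinite}
Let $A$ be a simple homogeneous $G$-algebra. If $\cP_G(A)$ has infinite rank,
then the action of $\fg$ on $A$ is not outer.
\end{proposition}

\begin{proof}
Let $e'$ be the analogue of $e$ for $(A^{\mathrm{op}},-\gamma,C^{\mathrm{op}})$.
Replacing $A$ by $A^{\mathrm{op}}$ if necessary, we may assume $e\le e'$.
Let $D$ be the Goldie quotient ring of $C$ and put
\[
M=\bL(C)\otimes_CD,\qquad N=\bigoplus_{j\ge0}\Hom_D(M_{-j},D),\qquad
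\Lambda=D\otimes U(\fu).
\]
Proposition~\ref{size}, applied to $A^{\mathrm{op}}$, bounds the length of
$(\Delta\otimes_{C_\gamma}C)_{\ge-j}$ by $O(j^{n-e'})$. Simple equivariant
$C$-modules have bounded Goldie rank. So the $\Lambda$-module $N$ has growth
at most $n-e$.

\emph{Step 1: no non-zero finitely generated graded submodule of $N$ has
growth at most $n-e-1$.}
By Lemma~\ref{ucoh} and flatness of $D$ over $C$, we have $H^q(\fu,M)=0$, for
$q>e$. Dually, $\operatorname{Tor}^\Lambda_q(D,N)=0$, for $q>e$. So the
minimal graded projective resolution of $N$ has length at most $e$.
If $N'$ is finitely generated of growth at most $n-e-1$, then
$\Ext^q_\Lambda(N',-)$ vanishes on projectives for $q\le e$, by
Lemma~\ref{vanish}(b). Dimension shifting gives $\Hom_\Lambda(N',N)=0$.

\emph{Step 2: there is $j_0$ such that every homogeneous
$\Lambda$-endomorphism of $N$ vanishing on $N_{\le j_0}$ is zero.}
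Let $d_1,\dots,d_n$ be the degrees of a homogeneous basis of $\fu$.
A finitely generated graded subquotient of $N$ has Hilbert series
$h(t)=f(t)/\prod(1-t^{d_i})$, with $f\in\mathbb{Z}[t]$. Define its
multiplicity as $\lim_{t\to1}(1-t)^{n-e}h(t)$. Multiplicities are additive
and lie in $(d_1\cdots d_n)^{-1}\mathbb{Z}$. They are bounded, by the growth
estimate for $N$. So the multiplicity of $\Lambda N_{\le j}$ is constant for
$j\ge j_0$, say. Every finitely generated graded submodule of
$N/\Lambda N_{\le j_0}$ then has multiplicity zero, hence growth at most
$n-e-1$. Now apply Step~1.

\emph{Step 3: a dimension count.}
Suppose the action is outer, and put $\fq=\C\gamma\oplus\fu$. By
Lemma~\ref{smash}, the algebra $R=A\#U(\fq)$ is simple. So it acts faithfully
on $M$, commuting with $D$. Let $F\subset A$ be a finite dimensional
$G$-submodule containing $1$ and $E$. Put $R_k=F^kU_k(\fq)$, where $U_k$ is
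the PBW filtration. The degrees occurring in $R_k$ are at most $ck$, for some
integer $c$. Put $t=j_0+ck$.

We claim that no non-zero element of $R_k$ annihilates $M_{\ge-t}$. Such
elements, with zero, form a graded $\operatorname{ad}\fu$-stable subspace.
If it is non-zero, it contains a non-zero homogeneous $r$ commuting with
$\fu$. The transpose of $r$ is a $\Lambda$-endomorphism of $N$ vanishing on
$N_{\le j_0}$. By Step~2, we get $rM=0$, a contradiction.

By \eqref{gen} and the growth estimate, $M_{\ge-t}$ is generated over $D$ by
$O(k^n)$ vectors from $F^t\cdot1$. The space $R_k$ maps each of them into
$F^{t+k}\cdot1$. Therefore
\[
\dim F^k\cdot\binom{k+n+1}{n+1}=\dim R_k\le O(k^n)\cdot\dim F^{t+k}.
\]
So there are $b$ and $\varepsilon>0$ with
$\dim F^{bk}\ge\varepsilon k\dim F^k$, for all $k\ge1$. Iterating this
inequality contradicts the polynomial bound of Lemma~\ref{basic}(c).
\end{proof}

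\section{Categories of finite rank}\label{s6}

In this section, $A$ is simple and homogeneous, and $\cM=\cP_G(A)$ has finite
rank. We use reduction modulo $p$, a method applied to Hopf actions,
for example, in \cite{EW}.

\subsection{Semi-simplicity}

\begin{lemma}\label{ss}
The category $\overline{\cM}$ is semi-simple.
\end{lemma}

\begin{proof}
Let $\rho(Y)$ be the rank of a complement to a maximal projective summand of
$Y$. By Lemma~\ref{basic}(a), there is a self-dual $V$ such that $V\otimes S$
has a non-zero projective summand, for every simple $S$. Projective
subquotients split off, by Lemma~\ref{basic}(b). The simple objects have
bounded rank, so $\rho(V\otimes Y)\le(\dim V-\varepsilon)\rho(Y)$, for some
$\varepsilon>0$ and all $Y$.

If a simple $S$ is not projective, then
$\rho(V^{\otimes2m}\otimes S)\ge\dim\operatorname{End}_G(V^{\otimes m})$.
By the Cauchy--Schwarz inequality, this is at least
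$(\dim V)^{2m}/O(m^{\dim G})$. This contradicts the previous bound.
\end{proof}

\subsection{Reduction modulo $p$}

Embed $G$ into $SL(V)$, with $d=\dim V\ge2$. Every simple $G$-module is a
summand of a tensor power of $V$. By Lemma~\ref{ss}, we have
$\cM=\mathrm{Vec}^I_\C$, for a finite set $I$. Linear endofunctors of $\cM$ are
$I\times I$-graded vector spaces, and natural transformations are matrices.

Over $\mathbb{Z}$, the spaces of $SL_d$-maps between tensor powers of the
natural module commute with base change. They are generated by the flip,
the determinant and its transpose, see \cite{DP}. Let $\mathbb S\subset\C$
be a finitely generated ring containing $1/d!$ and the entries of the
matrices by which these three generators act on $\cM$. Consider a
homomorphism $\mathbb S\to\Bbbk$ to an algebraically closed field. As $d!$
is invertible, the additive closure of the tensor powers of $V$ over $\Bbbk$
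is the category $\mathrm{Tilt}_\Bbbk$ of tilting $SL_d$-modules. It acts on
$\cM_\Bbbk=\mathrm{Vec}^I_\Bbbk$.

Let $\cD_\Bbbk$ be the category of $\mathrm{Tilt}_\Bbbk$-module endofunctors
of $\cM_\Bbbk$. An object is a functor with an isomorphism making it commute
with $V\otimes-$, compatibly with the three generators. This category is
abelian and rigid, and its unit is simple by transitivity. Using the flip,
we get a monoidal functor $\Phi:\mathrm{Tilt}_\Bbbk\to\cD_\Bbbk$ with
$\Phi(W)=W\otimes-$.

Let $\cT_\Bbbk$ be the full subcategory of subquotients of the objects
$\Phi(W)$. The flip on $\Phi(W)\Phi(W')$ is natural for all morphisms of
$\cD_\Bbbk$ in the first variable. Being involutive, it is also natural in
the second. So it passes to subquotients, and $\cT_\Bbbk$ is a symmetric
tensor category.

\begin{lemma}\label{modp}
Assume that $\Bbbk$ is uncountable of characteristic $p$, and that the image
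of $\mathbb S$ is a finite field $\mathbb F$. Then $\cT_\Bbbk\simeq\Rep(K)$,
for a finite subgroup scheme $K\subset SL_d$, with $\Phi$ given by
restriction. There is a central extension $\widetilde K$ of $K$ by
$\mathbb G_m$ such that $\cM_\Bbbk$ is the $\Rep(K)$-module category of
$\widetilde K$-modules of $\mathbb G_m$-weight one.
\end{lemma}

\begin{proof}
The exterior powers of $V$ generate the character ring of $SL_d$, and their
action matrices are the same over $\Bbbk$ as over $\C$. Hence the vector of
Goldie ranks is a positive eigenvector of the action matrix of $\Phi(W)$, with
eigenvalue $\dim W$. In particular, $\Phi$ kills no non-zero object.

We use two facts from \cite[Section~3]{CEH}. Every morphism of tilting modules
splits after tensoring with a suitable Steinberg module. Every faithful
symmetric monoidal functor from $\mathrm{Tilt}_\Bbbk$ to a symmetric tensor
category extends to an exact one on $\Rep(SL_d)$. By the first, $\Phi$ is
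faithful, and by the second it extends. The eigenvector property persists,
by exactness.

By \cite[Proposition~1]{Be}, an exact central functor from $\Rep(SL_d)$ to a
tensor category, every object of which is a subquotient of one in the image,
is restriction to a closed subgroup scheme. This gives $K$.

The Frobenius twist $V^{(m+1)}$ is the image of the map from the invariants
to the coinvariants of the symmetric group on $(V^{(m)})^{\otimes p}$. So all
$\Phi(V^{(m)})$ are defined over $\mathbb F$. Their action matrices have the
same positive eigenvector, with eigenvalue $d$, and hence have bounded
entries. There are only finitely many such objects of $\cD_\Bbbk$. Thus
$V^{(a)}\cong V^{(b)}$ as $K$-modules, for some $a<b$. This means that there is
$x\in GL_d(\Bbbk)$ such that $h=\mathrm{Fr}^a(g)$ satisfies
$\mathrm{Fr}^{b-a}(h)=xhx^{-1}$, for every $g\in K(\Bbbk)$. These equations
express the $p^{b-a}$-th powers of the entries of $h$ as linear forms in the
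entries. They have finitely many solutions, so $K$ is finite.

By \cite[Theorem~7.10.1]{EGNO}, $\cM_\Bbbk$ is the category of equivariant
modules over a finite dimensional $K$-algebra $B$. A stable sub-bimodule of
$W\otimes B$ defines a subobject of $W$ in $\cD_\Bbbk$, that is, a
$K$-submodule of $W$. By Lemma~\ref{bimod}, $B$ is a matrix algebra
$\mathrm{Mat}_r(\Bbbk)$. Define $\widetilde K$ as the pullback of $GL_r$ along
$K\to PGL_r$. Morita equivalence gives the last claim, after inverting the
coordinate on $\mathbb G_m$ if necessary.
\end{proof}

\subsection{Statement}

\begin{proposition}\label{finite}
If the action of $\fg$ on $A$ is outer, then $G$ is a torus.
\end{proposition}

\begin{proof}
Suppose not. By Jordan's theorem, the simple modules over finite subgroups
of $GL_d(\C)$ have dimension at most some $J(d)$. Choose a simple $G$-module
$W$ with $\dim W>J(d)$. Write $\fg=\fz\oplus\fs_1\oplus\dots\oplus\fs_t$, with
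$\fz$ the center and $\fs_i$ simple. Let $\fm$ be a $G$-stable complement to
$\fg$ in $\mathfrak{gl}(V)$. Since $G$ is reductive, $\fg$ is the annihilator
in $\mathfrak{gl}(V)$ of a $G$-invariant vector $\tau$ in a sum of tensor powers
of $V$.

\emph{Step 1: choice of the prime.}
Subobjects in $\cD_\C$ of a $G$-module $V'$ are stable sub-bimodules of
$V'\otimes A$. So Lemma~\ref{bimod} gives:
\begin{enumerate}[(i)]
\item the objects $W,\fs_1,\dots,\fs_t$ of $\cD_\C$ are simple, and the objects
$\mathbf 1,\fs_1,\dots,\fs_t$ are pairwise non-isomorphic.
\end{enumerate}
We also have:
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item for no $i$ is there a natural transformation $\nu_Y:\fs_i\otimes Y\to Y$
satisfying
\[
\nu_{V\otimes Y}=\mathrm{act}\otimes1_Y
+(1_V\otimes\nu_Y)(\mathrm{flip}\otimes1_Y).
\]
\end{enumerate}
Here $\mathrm{act}:\fs_i\otimes V\to V$ is the action map. Indeed, this identity
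would extend from $V$ to its tensor powers, and then to all $G$-modules.
Naturality for the morphisms $V'\otimes A\to A$ would give
$\xi\cdot a=[a,\nu_A(\xi\otimes1)]$, contradicting outerness.

Enlarge $\mathbb S$ so that the following $G$-maps act by matrices over it:
the projections defining $W$, $\fz$, the $\fs_i$ and $\fm$; the vector $\tau$;
a left inverse of the map $x\mapsto x\tau$ on $\fm$; the inverses of the
Killing forms of the $\fs_i$; the projections of $V$ onto the weight spaces of
$\fz$; and the inclusion of $\fz$ into the span of these projections.

Properties (i) and (ii) are first order statements about finitely many
matrices over $\mathbb S$. By elimination of quantifiers, after inverting one
element of $\mathbb S$, they hold for every specialization to an algebraically
closed field. Choose a specialization as in Lemma~\ref{modp}, with $p$ large.

We keep the same names for the resulting $K$-modules. All identities between
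the listed maps persist. In particular, $W$ keeps its dimension, which is less
than $p$. Each $\fs_i$ is a Lie algebra with non-degenerate Killing form.
The space $\fz$ consists of diagonalizable matrices centralized by $K$.
Finally, $K$ fixes $\tau$, so
$\operatorname{Lie}K\subset\fz\oplus\fs_1\oplus\dots\oplus\fs_t$.

\emph{Step 2: $\operatorname{Lie}K\subset\fz$.}
Otherwise $\operatorname{Lie}K$ contains some $\fs_i$, by (i). A Lie algebra
with non-degenerate Killing form is perfect and has only inner derivations,
so its central extensions split. Thus the derived algebra of the preimage of
$\fs_i$ in $\operatorname{Lie}\widetilde K$ is a $K$-stable copy of $\fs_i$.
Its action on $\widetilde K$-modules contradicts (ii).

\emph{Step 3: the contradiction.}
By Step~2, $K$ has no subgroup $\alpha_p$. Neither does $\widetilde K$. So
the identity components $K^\circ$ and $\widetilde K^\circ$ are diagonalizable,
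see \cite[IV, \S3, 3.7]{DG}. Write $K=K^\circ\rtimes\Gamma$, where
$\Gamma=K(\Bbbk)$. The group $\Gamma$ acts trivially on $\operatorname{Lie}K$,
so it acts through a $p$-group on the character group of $K^\circ$, which is a
finite $p$-group. The characters of $\widetilde K^\circ$ of weight one form a
torsor over this character group. So $\Gamma$ also acts on them through a
$p$-group. Let $\Gamma_1$ be the kernel of this action. It centralizes
$\widetilde K^\circ$.

Put $K_1=K^\circ\times\Gamma_1$. Weight one modules over the preimage of $K_1$
are semi-simple, by Clifford's theorem. Hence a twisted group algebra of
$\Gamma_1$ is semi-simple. Every module over the subalgebra spanned by a Sylow
$p$-subgroup is a summand of the restriction of its induced module, and so is
projective. This subalgebra is an ordinary group algebra, so $p$ does not
divide $|\Gamma_1|$.

The group $K/K_1$ is a $p$-group and $\dim W<p$. By Clifford theory, $W$
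remains simple over $K_1$. The central subgroup $K^\circ$ of $K_1$ acts on it by
scalars, so $W$ is a simple $\Gamma_1$-module. The representations $V$ and $W$ of
$\Gamma_1$ lift to characteristic zero. Hence $\dim W\le J(d)$, a contradiction.
\end{proof}

\section{General results}\label{s7}

\subsection{Removing the inner part}

\begin{lemma}\label{primes}
Let $N$ be a connected reductive group with Lie algebra $\fn$. Let $R$ be a
simple Noetherian $N$-algebra with $\GK R<\infty$ and with a moment map $\mu$
for $\fn$. Assume that the center of $U(\fn)$ has finite dimensional image.
Then every prime ideal of $R^N$ is maximal.
\end{lemma}

\begin{proof}
By averaging, $R^N$ is Noetherian and the isotypic components of $R$ are
finitely generated over it. Let $J$ be a proper ideal of $R^N$ and put
$Y=R/RJ$. Then $Y^N=R^N/J\ne0$, so $Y$ is a faithful $R$-module.

Via $\mu$, the module $Y$ is a $U(\fn)$-bimodule with locally finite adjoint
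action. On both sides, the center acts through a finite dimensional quotient.
There are only finitely many simple Harish-Chandra bimodules with given
central characters, see \cite{BG}. So there is a finite sum $Y_0$ of isotypic
components of $Y$ which meets every non-zero sub-bimodule.

For $0\ne x\in R^N$, the sub-bimodule $xY$ is non-zero, hence $xY_0\ne0$. Thus
$R^N$ embeds into the endomorphism ring of the finitely generated right
$R^N/J$-module $Y_0$. This ring is a subquotient of a matrix ring over $R^N/J$.
So $\GK R^N/J=\GK R^N$, for every proper $J$. A proper quotient of a prime
Noetherian algebra of finite Gelfand--Kirillov dimension has smaller dimension,
see \cite[Proposition~3.15]{KL}. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(b)]
Let $\fn\subset\fg$ be the ideal of elements acting by inner derivations. The
pairs $(\xi,a)$ such that $\xi$ acts as $[a,-]$ form a finite dimensional
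$G$-module mapping onto $\fn$. An equivariant section $\mu$ satisfies
$[\mu(\xi),\mu(\eta)]=\xi\cdot\mu(\eta)=\mu([\xi,\eta])$, so it gives a moment
map. We must prove that $\fn\supset[\fg,\fg]$.

Induction from $G^\circ$ to $G$ shows that $A$ has finite multiplicities and
finite equivariant length over $G^\circ$. So we may assume that $G$ is connected.

We check that $\fn$ is algebraic. Let $\fz$ be the center of $\fg$ and
$\xi\in\fn\cap\fz$. The element $\mu(\xi)$ lies in the finite dimensional algebra
$A^G$. Since $\xi$ acts semi-simply, it acts as the commutator with the
semi-simple part $\sum c_i\epsilon_i$ of $\mu(\xi)$, where the $\epsilon_i$ are
orthogonal idempotents with sum $1$. A $\mathbb Q$-linear map
$\sigma:\C\to\mathbb Q$ takes $\xi$ to a rational coweight $\sigma(\xi)$, which
acts as the commutator with $\sum\sigma(c_i)\epsilon_i$. As $\xi$ is a linear
combination of the $\sigma(\xi)$, the space $\fn\cap\fz$ is rational. Passing to
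a finite cover, we may therefore write $G=N\times G'$, with
$\operatorname{Lie}N=\fn$. The action of $\fg'=\operatorname{Lie}G'$ is outer.

Let $B$ be the quotient of $A^N$ by a minimal prime. This prime is $G'$-stable,
since $G'$ is connected. By Lemmas~\ref{basic}(c) and~\ref{primes}, $B$ is
simple. It is a homogeneous $G'$-algebra, because $(AI)^N=I$ for left ideals
$I\subset A^N$, and similarly on the right.

By Lemma~\ref{smash}, the algebra $A\#U(\fg')$ is simple. It satisfies the other
assumptions of Lemma~\ref{primes} as well. The ring $B\#U(\fg')$ is a quotient
of its algebra of $N$-invariants. It is prime, since its associated graded ring
is, and hence it is simple.

This forces the action of $\fg'$ on $B$ to be outer. Indeed, write
$\fg'=\fn'\oplus\fg''$, where $\fn'$ is the ideal acting on $B$ by inner
derivations. A moment map for $\fn'$ defines a homomorphism
$B\#U(\fg')\to B\#U(\fg'')$, which is injective only if $\fn'=0$.

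By Proposition~\ref{infinite}, the category $\cP_{G'}(B)$ has finite rank.
By Proposition~\ref{finite}, the group $G'$ is a torus.
\end{proof}

\subsection{Primitive categories for semi-simple groups}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $\cP_G(A)$ is primitive, then $A$ is simple and has a moment map, by
Theorem~\ref{thm1}. The center of $U(\fg)$ maps to the finite dimensional
algebra $A^G$. So only finitely many simple bimodules occur as subquotients of
$A$, and finite multiplicities imply finite length.

Conversely, a Dixmier algebra has finite multiplicities and is finitely
generated over $U(\fg)$ on each side. Its stable one-sided ideals are
sub-bimodules. So a simple Dixmier algebra is homogeneous, and
Theorem~\ref{thm1}(a) applies.

It remains to count combinatorial types. An equivariant $A$-module has a second
action of $\fg$, given by $\xi-\mu(\xi)$, which commutes with $A$. The functor
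$V\otimes-$ is the usual tensor product for this action. Hence its summands,
the projective functors of \cite{BG}, act on $\cM$. By transitivity, the central
characters which occur come from one coset $\lambda+\mathbf X$ of the character
lattice $\mathbf X$ of $T$.

Let $\mathbf W'$ be the stabilizer of this coset for the dot action of the Weyl
group. By \cite[Section~3]{BG}, projective functors are determined by their
action on the Grothendieck group of category $\cO$, and the indecomposable ones
are described by the Verma multiplicities of indecomposable projectives.
These multiplicities depend only on the integral Weyl group and the stabilizer
of the weight, see \cite{So}. So the multiplication table of the projective
functors, and the decompositions of all $V\otimes-$, depend only on $\mathbf W'$
and its affine action on $\lambda+\mathbf X$. There are finitely many
possibilities for these data, since $H^1(\mathbf W',\mathbf X)$ is finite.

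Fix one possibility. Dominant weights in the coset with equal stabilizers are
related by mutually inverse translation functors. So the action matrices of
$\cM$ are determined by the action of projective functors on finitely many fixed
central characters. These functors span a $\mathbb Z_+$-ring of finite rank, and
transitivity says that the resulting $\mathbb Z_+$-module is irreducible. Such a
ring has finitely many irreducible $\mathbb Z_+$-modules, by
\cite[Proposition~2.1]{Os}.
\end{proof}

Let $S$ be a simple $\fg$-module. The internal endomorphism algebras of the
simple transitive subquotients of $\mathrm{add}(\cC\cdot S)$ have moment maps.
They also have finite multiplicities, see \cite[Subsection~5.1]{MZ3}. So they
are simple Dixmier algebras. In particular, the finiteness of the lists of
graphs in \cite{MZ1,MZ2} holds for every semi-simple $\fg$.

\subsection{Combinatorics of arbitrary homogeneous categories}

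\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\cM$ be homogeneous. We use induction on the dimension and the number of
components of $G$. Take $K$ and $B$ from Proposition~\ref{induced}. If $K=G$,
apply Theorem~\ref{thm1}. Otherwise, write $K=H\ltimes K_u$, with $H$ reductive
and $K_u$ the unipotent radical. Let $\Rep(H)=\Rep(K/K_u)$ act on $\cM$.

Exact sequences of $K$-modules act as split sequences. So $V\in\cC$ has the same
action matrix as its semi-simplification over $K$, which is the inflation of
$V|_H$. In particular, $\cM$ is transitive over $\Rep(H)$, and
$\cM\simeq\cP_H(B^{K_u})$.

The module $B$ is injective over $K_u$, so \eqref{doi} also holds for $K_u$.
Hence $(BI)^{K_u}=I$, for each left ideal $I$ of $B^{K_u}$, and similarly on the
right. Thus $B^{K_u}$ is Noetherian. Its quotient $A'$ by a maximal stable ideal
is a homogeneous $H$-algebra.

The functor $\cP_H(B^{K_u})\to\cP_H(A')$ is full and, by transitivity, kills no
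indecomposable object. Since idempotents lift, it gives a bijection on
indecomposable objects preserving all action matrices. As $H\ne G$, we may apply
the induction hypothesis to $\cP_H(A')$.

Conversely, let $H$ and $B$ be as in the theorem. Every $H$-module is a summand
of a $G$-module, so $\cP_H(B)$ is simple transitive over $\cC$. It is locally
finitary and locally bounded. Its internal endomorphism algebra
$(\cO(G)\otimes B)^H$ is Noetherian. Hence it is homogeneous.
\end{proof}

\end{document}
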